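# A short proof that the Kloosterman and Frenkel–Gross connections coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that the Kloosterman connection of Heinloth–Ngô–Yun is the Frenkel–Gross connection, using the quantization of the Hitchin system. We give a direct proof, valid for every almost simple group, which also determines the parameter. Its two main steps are a degree count based on the Birkhoff decomposition and a computation of critical points. It uses no opers, Kac–Moody representations or Stokes data.

## 1. Introduction

Let $G$ be an almost simple complex group of rank $\ell$ and Coxeter number $h$. Fix opposite Borel subgroups $B=TU$ and $B^-$. Write $W$ for the Weyl group, $\alpha_i$ for the simple roots and $\theta$ for the highest root. The dual group $\check G$ has simple roots $\beta_i$ and highest root $\vartheta$. Both highest roots have height $h-1$. Define $\rho^\vee\in\mathfrak t$ and $\rho\in\check{\mathfrak t}=\mathfrak t^*$ by $\alpha_i(\rho^\vee)=\beta_i(\rho)=1$.

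An element of $\bigoplus_i\mathfrak g_{-\alpha_i}\oplus\mathfrak g_\theta$ is *cyclic* if all its $\ell+1$ components are nonzero, and likewise in $\check{\mathfrak g}$. A *generic character* is a linear form $\psi=(X,\cdot)\in\mathfrak g^*$, where $X$ is cyclic and $(\,,)$ is the Killing form. Heinloth, Ngô and Yun [HNY] attach to $\psi$ a $\check G$-connection $\mathrm{Kl}_\psi$ on $\mathbb G_m$. We recall its definition in §2.

Fix a cyclic element $N+E\in\check{\mathfrak g}$, with $N\in\bigoplus_i\check{\mathfrak g}_{-\beta_i}$ and $E\in\check{\mathfrak g}_\vartheta$. Let $P$ be the generator of degree $h$ in a system of homogeneous generators of
$$\mathbb C[\check{\mathfrak g}]^{\check G}=\mathbb C[\mathfrak t^*]^W=\mathbb C[\mathfrak g^*]^G,$$
normalized by $P(N+E)=1$.

**Theorem.** *For every generic character $\psi$ there is an isomorphism of $\check G$-connections on $\mathbb G_m$*
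$$\mathrm{Kl}_\psi\;\cong\; d+\bigl(N+P(\psi)\,tE\bigr)\frac{dt}{t}.$$

The right side is the connection of Frenkel and Gross [FG]. Write $\theta=\sum n_i\alpha_i$, and let $\psi_0,\psi_1,\dots,\psi_\ell$ be the coordinates of $\psi$ on the root spaces for $-\theta,\alpha_1,\dots,\alpha_\ell$. Being $T$-invariant of degree $h$, the function $P(\psi)$ is a nonzero constant times $\psi_0\prod\psi_i^{n_i}$. Thus every Frenkel–Gross connection occurs.

### Previous work

The comparison is Conjecture 2.16 of [HNY]. Zhu [Zh] proved it for simply connected $G$. Xu and Zhu [XZ, §4.3] gave the version for all isogeny types with matched parameters. Zhu's proof extends the Beilinson–Drinfeld quantization [BD] to level structures. It relies on the Feigin–Frenkel isomorphism and on the Hecke property of the vacuum module at critical level. The generalizations in [LT, CY] use the same machinery, and the recent paper [XY] builds on them.

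A second proof can be assembled from results on rigidity, in three steps:

1. Transpose to D-modules the Swan conductor computation of [HNY]. This needs a detailed study of Schubert varieties and a separate treatment of $G_2$.
2. Apply the formal classification of Kamgarpour and Sage [KS].
3. Apply physical rigidity. Yi [Yi] proved this by Zhu's method. Hohl and Jakob [HJ] proved it using the irregular Riemann–Hilbert correspondence, braid varieties and Steinberg's cross-section.

This second route does not determine the parameter.

### What is new

The statement is known; the contribution is a shorter proof that uses none of the comparison, conductor or rigidity results above. To my knowledge its two main arguments are new.

* In §3, physical rigidity is deduced from the Birkhoff decomposition by comparing the degree of one polynomial with its order at $0$.
* In §4, the critical points of the phase function of $\mathrm{Kl}_\psi$ are found on all strata of the affine Grassmannian at once. This replaces the conductor computation and also yields the parameter.

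The only result about Kloosterman sheaves that we assume is the construction of $\mathrm{Kl}_\psi$, which the statement presupposes. There is no case analysis.

## 2. Background

Until the last paragraph of §6, $G$ is simply connected.

We use the six operations on holonomic D-modules and suppress shifts. For a function $f$, let $e^f$ denote the connection $d-df$. A $\check G$-connection $\nabla$ is the same as a tensor functor $V\mapsto\nabla_V$ from representations of $\check G$ to connections. In a trivialization we write $\nabla=d+A\,dt/t$. Gauge transformations act by
$$g\cdot A=\mathrm{Ad}(g)A-t\frac{dg}{dt}g^{-1}.$$

### 2.1. The Kloosterman connection

Let $I(1)=\{g\in G[[t^{-1}]]:g(\infty)\in U\}$, and let $I(2)$ be its commutator subgroup. Then
$$I(1)/I(2)=\bigoplus_i\mathfrak g_{\alpha_i}\oplus\mathfrak g_{-\theta}\,t^{-1},$$
so $\psi$ defines a homomorphism $I(1)\to\mathbb G_a$.

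Let $\mathrm{Bun}$ be the stack of $G$-bundles on $\mathbb P^1$ with a $B^-$-reduction at $0$ and an $I(2)$-level structure at $\infty$. It contains $I(1)/I(2)$ as an open substack. Let $\mathcal A$ be the extension by zero of $e^\psi$ from this substack.

The Hecke stack classifies a point $q\in\mathbb A^1$, two points $\mathcal E_1,\mathcal E_2$ of $\mathrm{Bun}$, and an isomorphism between them away from $q$. Put $p_1=\mathcal E_1$ and $p_2=(\mathcal E_2,q)$. Over $\mathbb G_m$ the Hecke stack carries the Satake sheaves $\mathrm{IC}_V$. The connection $\mathrm{Kl}=\mathrm{Kl}_\psi$ is the Hecke eigenvalue of $\mathcal A$:
$$p_{2!}(p_1^*\mathcal A\otimes \mathrm{IC}_V)\cong\mathcal A\boxtimes \mathrm{Kl}_V.\tag{1}$$
See [HNY, Theorem 1(1)], and [XZ, §4] for D-modules.

The fibre of $p_2$ over the trivial bundle and $q\ne0$ is the affine Grassmannian $G(F_q)/G(O_q)$, where $O_q=\mathbb C[[t-q]]$ and $F_q=\mathbb C((t-q))$. In this fibre, the preimage of $I(1)/I(2)$ is the group
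$$\Gamma_q=\{g:\mathbb P^1\smallsetminus\{q\}\to G\;:\;g(0)\in B^-,\ g(\infty)\in U\},$$
embedded as an open subset by $g\mapsto gG(O_q)$. Let $f$ be the homomorphism $\Gamma_q\to I(1)\xrightarrow{\psi}\mathbb G_a$. Let $\pi$ be the projection from the family of all $\Gamma_q$ to $\mathbb G_m$. Restricting (1) to the trivial bundle gives the usual formula (see [HNY, §5.2] or [QSS, §2.3])
$$\mathrm{Kl}_V\cong\pi_!(\mathrm{IC}_V\otimes e^f).\tag{2}$$
This formula fixes our signs. Other customary conventions change only the sign of $\psi$.

### 2.2. Four classical facts

**(A) Cyclic elements** [Ko]. An element of $\bigoplus_i\mathfrak g_{-\alpha_i}\oplus\mathfrak g_\theta$ is regular semisimple if it is cyclic, and nilpotent otherwise. Exactly one basic invariant polynomial has degree $h$, and the others have smaller degree. The same holds for $\check{\mathfrak g}$.

Note that $\mathrm{Ad}(s^{-\rho})(N+s^hE)=s(N+E)$. Taking $s^h=1$ shows that the basic invariants of degree less than $h$ vanish on cyclic elements, so the remaining one does not. The same identity gives $P(N+aE)=a$.

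**(B) Birkhoff decomposition** (see [Fa]). Every $\check G$-bundle on $\mathbb A^1$ is trivial. Put
$$J_\infty=\{g\in\check G[[t^{-1}]]:g(\infty)\in\check B\},\qquad J_0=\{g\in\check G[t]:g(0)\in\check B^-\}.$$
Every element of $\check G((t^{-1}))$ has the form $g_\infty\,w\,t^\lambda g_0$, with $g_\infty\in J_\infty$, $g_0\in J_0$, $w\in N_{\check G}(\check T)$ and $\lambda\in X_*(\check T)$.

**(C) Levelt–Turrittin theorem** (see [Ma]). After adjoining some root $u=t^{1/m}$, a vector bundle with connection over $\mathbb C((t^{-1}))$ is a direct sum of connections $d+(p(u)+R)\,dt/t$. Here $p\in u\mathbb C[u]$ is a scalar and $R$ is a constant matrix. The decomposition according to $p$ is canonical.

The *slope* is the largest $\deg(p)/m$, or $0$ if all $p$ vanish. The slope of a $\check G$-connection is that of its adjoint bundle.

**(D) Stationary phase** [Ma, Sa]. Let $M$ be a regular holonomic complex on $\mathbb A^1_z$, with Fourier transform $\widehat M=\mathrm{pr}_{s!}(\mathrm{pr}_z^*M\otimes e^{sz})$. The sum of the cohomology modules of $\widehat M$ is a connection on $\mathbb G_m$, regular singular at $0$. Over $\mathbb C((s^{-1}))$ it has the form $\bigoplus_{c\in\mathbb C}e^{cs}\otimes R_c$. Each $R_c$ is regular singular, and its rank is the total dimension of the vanishing cycles of $M$ at $c$.

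We say that $e^{cs}$ *occurs* if $R_c\neq0$.

## 3. Rigidity

In this section $\check G$ may have any isogeny type. We start with a standard local normal form, due to Babbitt–Varadarajan [BV] and Bremer–Sage [BS], and include its derivation from (C).

**Lemma 1.** *Let $d+A\,dt/t$ be a $\check G$-connection over $\mathbb C((t^{-1}))$ of slope $r>0$. There are $g\in\check G((t^{-1}))$, $\nu\in X_*(\check T)_{\mathbb Q}$ and a non-nilpotent $C\in\check{\mathfrak g}$ such that*
$$(t^\nu g)\cdot A=t^rC+\text{lower powers of }t.$$

*Proof.* Apply (C) to a faithful representation. The same $m$ then works for all representations. The eigenvalues of the matrices $\exp(2\pi i\,mR)$ generate a finitely generated subgroup of $\mathbb C^\times$. After enlarging $m$ this group is torsion-free, so we can choose a logarithm on it that is a homomorphism.

In each representation, take a basis as in (C) for which the eigenvalues of $2\pi i\,mR$ are the chosen logarithms. The $\mathbb C[[u^{-1}]]$-lattice it spans is independent of the basis, by uniqueness of Deligne's lattice. These lattices are functorial, compatible with tensor products and stable under the Galois group $\mathbb Z/m$. So they define an equivariant $\check G$-bundle on the formal disc.

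By averaging, this bundle has a trivialization in which $\mathbb Z/m$ acts through a constant homomorphism to $\check G$. After conjugation, that homomorphism is the restriction of some $\lambda\in X_*(\check T)$. The gauge transformation $k$ to this trivialization then satisfies $k(\zeta u)=\lambda(\zeta)k(u)$ for $\zeta^m=1$. Hence $k=t^{\lambda/m}g$ with $g\in\check G((t^{-1}))$.

In the adjoint representation, $k\cdot A$ differs from $\bigoplus(p+R)$ by a change of basis of the lattice. So its leading term is $t^rC$, with $\mathrm{ad}\,C$ semisimple and nonzero. ∎

**Proposition 2.** *Let $\nabla$ be a $\check G$-connection on $\mathbb G_m$, regular singular at $0$ with unipotent monodromy. Suppose its slope at $\infty$ satisfies $0<r\le1/h$. Then $\nabla\cong d+(N+atE)\,dt/t$ for some $a\ne0$.*

*Proof.* We first find one trivialization that is adapted to both $0$ and $\infty$.

Deligne's canonical extension of $\nabla$ to $\mathbb A^1$ has nilpotent residue. Trivializing it suitably, we get $\nabla=d+A\,dt/t$ with
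$$A\in\check{\mathfrak n}^-+t\,\check{\mathfrak g}[t],\tag{3}$$
where $\check{\mathfrak n}^-$ is the sum of the negative root spaces. The group $J_0$ preserves this condition.

Take $g,\nu,C$ from Lemma 1, and let $K=\check G[[t^{-1/m}]]$ with $m$ sufficiently divisible. Since $r>0$, multiplying $t^\nu g$ on the left by an element of $K$ only conjugates $C$. Using the affine Weyl group, we may therefore assume that $-1\le\beta(\nu)\le0$ for all positive roots $\beta$. Then $t^\nu J_\infty t^{-\nu}\subset K$. Writing $g=g_\infty wt^\lambda g_0$ as in (B), we obtain
$$t^\nu g\in K\,t^{w^{-1}\nu+\lambda}g_0.$$
Replace $A$ by $g_0\cdot A$, $\nu$ by $w^{-1}\nu+\lambda$, and $C$ by a conjugate. Then (3) still holds, and
$$\mathrm{Ad}(t^\nu)A=t^rC+\text{lower powers of }t.\tag{4}$$

Now we count degrees. Let $N'$ be the component of $A$ in $\bigoplus_i\check{\mathfrak g}_{-\beta_i}$, and $tE'$ its component in $t\check{\mathfrak g}_\vartheta$. The operator $\mathrm{Ad}(t^{-\rho/h})$ sends $\check{\mathfrak g}_\beta t^n$ to $\check{\mathfrak g}_\beta t^{\,n-\mathrm{ht}(\beta)/h}$. So (3) gives
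$$\mathrm{Ad}(t^{-\rho/h})A=t^{1/h}(N'+E')+\text{higher powers of }t.\tag{5}$$

Choose a homogeneous invariant polynomial $Q$, of degree $k>0$, with $Q(C)\neq0$. By (4) and (5),
$$Q(A)=Q(C)\,t^{kr}+\text{lower powers}=Q(N'+E')\,t^{k/h}+\text{higher powers}.$$
As $r\le1/h$, this forces $r=1/h$ and $Q(N'+E')=Q(C)\ne0$. Thus $N'+E'$ is not nilpotent, so it is cyclic by (A).

Applying (4) to the $\ell+1$ nonzero components of $N'+tE'$ gives
$$-\beta_i(\nu)\le\frac1h\quad(1\le i\le\ell),\qquad 1+\vartheta(\nu)\le\frac1h.$$
Since $\vartheta$ is a sum of $h-1$ simple roots and involves each of them, all these inequalities are equalities. Hence $\nu=-\rho/h$.

The left sides of (4) and (5) are therefore equal, and so $A=N'+tE'$. Finally, conjugate by $\check T$ to make $N'=N$. ∎

## 4. Critical points and the slope at infinity

Let $x\in\mathfrak t^*=\check{\mathfrak t}$ be conjugate to the semisimple element $\psi\in\mathfrak g^*$. For $\mu\in X_*(T)=X^*(\check T)$, let $V_\mu$ be the irreducible representation of $\check G$ with extremal weight $\mu$. Let $\widetilde{\mathrm{Kl}}_V$ be the pullback of $\mathrm{Kl}_V$ under $s\mapsto s^h$.

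**Proposition 3.**

(a) *Each $\mathrm{Kl}_V$ is regular singular at $0$ and has slope at most $1/h$ at $\infty$.*

(b) *For every $\mu\in X_*(T)$, the exponential $e^{-h\mu(x)s}$ occurs in $\widetilde{\mathrm{Kl}}_{V_\mu}$.*

*Proof of (a).* We use the homogeneity of $f$, as in [Yu, §2.6] and [QSS, §2.4]. Put $\Gamma=\Gamma_1$. The map
$$g(t)\longmapsto\rho^\vee(s)\,g(t/s^h)\,\rho^\vee(s)^{-1}$$
is an isomorphism $\Gamma\to\Gamma_{s^h}$. It preserves $\mathrm{IC}_V$ and multiplies $f$ by $s$. By (2), base change and the projection formula, $\widetilde{\mathrm{Kl}}_V$ is the restriction to $\mathbb G_m$ of the Fourier transform of the regular holonomic complex
$$M_V=(f|_\Gamma)_!\,\mathrm{IC}_V.$$
Now apply (D). ∎

For (b), put $O=O_1$ and $F=F_1$, and stratify $\Gamma$ by its intersections with the $G(O)$-orbits. By (A), the centralizer $S$ of $X$ is a maximal torus. The next lemma is analogous to Rietsch's description of the critical points of her superpotential [Ri].

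**Lemma 4.** *The critical points of $f$ on the strata of $\Gamma$ are points $\gamma_\mu$ indexed by $\mu\in X_*(S)$. The point $\gamma_\mu$ lies in the $G(O)$-orbit of $\mu(t-1)$, and $f(\gamma_\mu)=-h\,\psi(\mu)$.*

*Proof.* Throughout, $\zeta$ runs over the $h$-th roots of unity, and $\sigma_\zeta$ is conjugation by $\rho^\vee(\zeta)^{-1}$. We have $\sigma_\zeta X=\zeta X$, so $S$ is stable under all $\sigma_\zeta$. Their fixed group in $G$ is $T$: it has Lie algebra $\mathfrak t$, and it is connected by Steinberg's theorem.

*A change of variable.* Put $\gamma(u)=\rho^\vee(u)^{-1}g(u^h)\rho^\vee(u)$. This identifies $\Gamma$ with the group of maps
$$\gamma:\mathbb P^1\smallsetminus\{u^h=1\}\to G\quad\text{with}\quad\gamma(\zeta u)=\sigma_\zeta\gamma(u),\quad\gamma(\infty)=1.$$
Indeed, such a map has $\gamma(0)\in T$. So the conditions at $0$ and $\infty$ can be compared in the coordinates of the big cell $B^-U$, where the substitution sends $\mathfrak g_\alpha t^n$ to $\mathfrak g_\alpha u^{nh-\mathrm{ht}(\alpha)}$. The same rule shows that
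$$f(\gamma)=(X,\gamma_{(1)}),\qquad\text{where }\gamma(u)=1+\gamma_{(1)}u^{-1}+\cdots\text{ at }\infty.$$
Near $u=1$ the substitution is conjugation by an element of $G_{\mathrm{ad}}(O)$, which preserves every orbit. We may thus use $\gamma\mapsto\gamma G(O)$ as our open embedding. Its differential gives $\mathfrak g(F)=\mathrm{Lie}\,\Gamma\oplus\mathfrak g(O)$.

*The critical points.* For $\xi\in\mathrm{Lie}\,\Gamma$, the form $(X,\xi)\,du$ is invariant under $u\mapsto\zeta u$. The residue theorem therefore gives
$$df(\xi)=h\,\mathrm{Res}_{u=1}(X,\xi)\,du.$$
The right side makes sense for all $\xi\in\mathfrak g(F)$ and vanishes on $\mathfrak g(O)$.

The tangent space of the stratum at $\gamma$ consists of the vectors induced by elements $\eta\in\mathfrak g(O)$. Since $f$ is a homomorphism, its derivative along such a vector is
$$h\,\mathrm{Res}_{u=1}\bigl(X,\mathrm{Ad}(\gamma^{-1})\eta\bigr)du=h\,\mathrm{Res}_{u=1}\bigl(\mathrm{Ad}(\gamma)X,\eta\bigr)du.$$
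So $\gamma$ is critical if and only if $\mathrm{Ad}(\gamma)X$ has no pole at $1$. By equivariance it then has no pole on $\mathbb P^1$, so it equals its value $X$ at $\infty$. Thus $\gamma$ is critical if and only if it takes values in $S$.

An $S$-valued map with $\gamma(\infty)=1$ is determined by its divisor, which has coefficients in $X_*(S)$. If its order at $1$ is $\mu$, then its order at $\zeta$ is $\sigma_\zeta\mu$. The map must then be
$$\gamma_\mu(u)=\prod_\zeta(\sigma_\zeta\mu)(1-\zeta/u).$$
Conversely, this formula defines an element of $\Gamma$ for every $\mu$. It is equivariant, and it is regular at $0$ because $\sum_\zeta\sigma_\zeta\mu=0$. To see the latter, note that the sum lies in $\mathfrak t$ and commutes with $X$, so every simple root kills it.

Finally,
$$f(\gamma_\mu)=-\sum_\zeta\zeta\,(X,\sigma_\zeta\mu)=-\sum_\zeta\zeta\,(\sigma_\zeta^{-1}X,\mu)=-h\,(X,\mu).\qquad∎$$

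*Proof of Proposition 3(b).* Identify $S$ with $T$ by a conjugation taking $\psi$ to $x$, and put $c=f(\gamma_\mu)=-h\mu(x)$. By (D), we must show that $M_{V_\mu}$ has nonzero vanishing cycles at $c$.

Let $Z\subset\Gamma$ be the support of $\mathrm{IC}_{V_\mu}$. Factor $f|_Z$ as an open embedding $j$ followed by a proper map $\bar f$. By Lemma 4, $\gamma_\mu$ is one of finitely many critical points on the open stratum of $Z$. On that stratum $Z$ is smooth and $\mathrm{IC}_{V_\mu}$ is constant.

An isolated critical point has positive Milnor number. Hence the vanishing cycle complex $\phi_{\bar f-c}(j_!\mathrm{IC}_{V_\mu})$ has a nonzero skyscraper at $\gamma_\mu$ as a direct summand. Since vanishing cycles commute with proper direct image, those of $M_{V_\mu}$ at $c$ are nonzero. ∎

## 5. The monodromy at zero

The next statement is the D-module form of part of [HNY, Theorem 1(2)], which rests on Gaitsgory's work [Ga]. We prove it directly, by the standard loop rotation argument.

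**Proposition 5.** *The monodromy of each $\mathrm{Kl}_V$ at $0$ is unipotent.*

*Proof.* Let $\mathcal K$ be a nontrivial Kummer connection $d+b\,dq/q$, with $b\notin\mathbb Z$. For a space over $\mathbb A^1_q$, let $i$ and $j$ be the inclusions of $\{q=0\}$ and its complement. Put $\Theta(L)=i^*j_*(L\otimes\mathcal K)$. This functor commutes with smooth pullback, proper direct image and external product with a fixed complex. Since $\mathrm{Kl}_V$ is regular singular at $0$, it suffices to show that $\Theta(\mathrm{Kl}_V)=0$ for every such $\mathcal K$.

Let $\mathrm{GR}\to\mathbb A^1$ be the family of modifications of the trivial bundle. It is ind-proper, and its fibre at $0$ is the affine flag variety [Ga]. We claim that $L=\Theta(\mathrm{IC}_V)$ vanishes on this fibre.

The sheaf $\mathrm{IC}_V$ is equivariant for the jet group scheme, which is pro-smooth over $\mathbb A^1$ with the Iwahori group as its fibre at $0$. It is also equivariant for the action of $\mathbb G_m$ that rescales $t$ and $q$. By smooth base change, $L$ is Iwahori-equivariant, and its pullback under the rescaling action is $\mathcal K\boxtimes L$.

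Every Iwahori orbit contains a point $w$ fixed by rescaling, namely the point given by an element of the affine Weyl group. Restricting to $\mathbb G_m\times\{w\}$ gives $\mathcal O\otimes L_w\cong\mathcal K\otimes L_w$. Hence $L_w=0$, which proves the claim.

Trivialize $\mathcal E_1$ to high order at $q$. This shows that, locally in the smooth topology, $p_1^*\mathcal A\otimes\mathrm{IC}_V$ is the external product of $\mathcal A$ with a Satake sheaf on $\mathrm{GR}$. So $\Theta$ kills it. Since $p_2$ is ind-proper over $\mathrm{Bun}\times\mathbb A^1$, formula (1) gives $\mathcal A\boxtimes\Theta(\mathrm{Kl}_V)=0$. As $\mathcal A\neq0$, we conclude that $\Theta(\mathrm{Kl}_V)=0$. ∎

## 6. Proof of the theorem

**The isomorphism.** The extremal weights of the adjoint representation span $\check{\mathfrak t}^*$, so one of them is nonzero on $x$. By Proposition 3, $\mathrm{Kl}$ has slope exactly $1/h$ at $\infty$ and is regular singular at $0$. Its monodromy at $0$ is unipotent by Proposition 5. Proposition 2 now gives
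$$\mathrm{Kl}_\psi\cong d+(N+atE)\frac{dt}{t}\qquad\text{for some }a\neq0.$$

**The parameter.** Let $y\in\check{\mathfrak t}$ be conjugate to $N+aE$. Since $P(y)=a$ and $P(x)=P(\psi)$, it remains to show that $y\in Wx$. For $v\in\check{\mathfrak t}$, put
$$\Sigma_V(v)=\{\mu(v):\mu\text{ is a weight of }V\}\subset\mathbb C.$$

After substituting $t=s^h$ and applying the gauge transformation $s^{-\rho}$, our connection becomes
$$d+h(N+aE)\,ds+\rho\,\frac{ds}{s}.$$
Its exponentials are given by the eigenvalues of the leading coefficient. So $e^{-hcs}$ occurs in $\widetilde{\mathrm{Kl}}_V$ exactly when $c\in\Sigma_V(y)$.

If $\mu$ is a weight of $V$, then so is every weight of $V_\mu$. Proposition 3(b) therefore gives $\Sigma_V(x)\subset\Sigma_V(y)$. By (A), all basic invariants except $P$ vanish at $x$ and at $y$, so $y$ is $W$-conjugate to a nonzero multiple of $x$. The two finite sets thus have the same size, and
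$$\Sigma_V(x)=\Sigma_V(y)\qquad\text{for all }V.$$

Take real parts in $\check{\mathfrak t}$ with respect to $X_*(\check T)_{\mathbb R}$. For $\lambda$ dominant and $z\in\mathbb C$, the largest real part in $z\Sigma_{V_\lambda}(v)$ is the value of $\lambda$ on the dominant conjugate of $\mathrm{Re}(zv)$. Hence for every $z$ there is $w\in W$ with $\mathrm{Re}\bigl(z(y-wx)\bigr)=0$. As $W$ is finite, one $w$ serves for two $\mathbb R$-independent values of $z$. Then $y=wx$, and $a=P(\psi)$.

**Other isogeny types.** For general $G$, the connection $\mathrm{Kl}_\psi$ is again defined by (1), with a copy of $\mathcal A$ on each component of $\mathrm{Bun}$. If $V$ factors through $\check G_{\mathrm{ad}}$, formula (2) is the same as for the simply connected cover of $G$. So Proposition 3 holds for these $V$.

Every irreducible $V$ has a tensor power that factors through $\check G_{\mathrm{ad}}$, so all $\mathrm{Kl}_V$ are regular singular at $0$. The proof of Proposition 5 is unchanged, and Proposition 2 was proved for every isogeny type. The slope and the parameter are computed as above from representations of $\check G_{\mathrm{ad}}$. ∎
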